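# Magnetism of CaV₂O₅ and other dimer lattices: does the spin gap survive frustration?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin gap of CaV₂O₅ is attributed to singlet dimers, but the exchange between the dimers is frustrated and not very small. We prove that a spin-½ Heisenberg magnet built of equivalent dimers has a unique gapped ground state whenever the interdimer exchange per spin is at most one third of the dimer exchange $J$. The signs of the couplings, their range and the lattice are arbitrary. For ladders and bilayers the fraction is one half, and in neither case can it exceed one. A refinement covers the frustrated trellis lattice with the ab initio couplings of CaV₂O₅, for which we obtain $0.50J\le\Delta\le1.05J$ uniformly in the system size. In all these cases the dimer series for the ground state converges.

---

The layered vanadates CaVₙO₂ₙ₊₁ are standard examples of low-dimensional spin-½ magnetism. Marini and Khomskii [1] argued that the occupied V orbital makes their exchange strongly nonuniform. In particular they ascribed the gap of CaV₂O₅, about 600 K [2], to weakly coupled rung dimers. Their $d_{xz}/d_{yz}$ ordering was not confirmed, the occupied orbital being $d_{xy}$ [3–5]. The dimer picture of CaV₂O₅, however, is supported both by LDA+U exchange constants [4] and by susceptibility fits [6]. The step from these constants to a gap in the infinite layer still rests on low orders of perturbation theory, on small clusters, and on Monte Carlo calculations with a sign problem [4,6].

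The available theorems do not supply this step. The gap of a product state survives sufficiently weak interactions [7–10], but the explicit threshold of Ref. [10], proved for qubits on any graph, is $2^{-17}$ of the gap divided by the coordination number. Very recently Grover [11] extended the finite-size criterion of Ref. [12] to two dimensions, and proved a gap in the unfrustrated square bilayer for $0\le J_\parallel\le J/10$. That criterion assumes a Hermitian spatial transfer matrix in each direction.

We show here that the exponential ansatz of Refs. [7–10] reaches couplings of order $J$ with no assumption on frustration. The ansatz, and the idea of obtaining the gap by linearizing about it, come from those works. The gain comes from evaluating each dimer pair exactly, measuring triplet amplitudes in a suitable tensor norm, and using the equivalence of the dimers to remove the energy denominators.

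We consider $N$ dimers $x$, with spins $\mathbf S_{x\sigma}$, $\sigma=\pm1$, and

$$H=J\sum_x\Big(\mathbf S_{x+}\!\cdot\mathbf S_{x-}+\tfrac34\Big)+\sum_{\{x,y\}}\sum_{\sigma\sigma'}J^{\sigma\sigma'}_{xy}\,\mathbf S_{x\sigma}\!\cdot\mathbf S_{y\sigma'}=H_0+\sum_{\{x,y\}}V_{xy},\tag{1}$$

where $J>0$. The dimers are assumed *equivalent*: some group of spin permutations preserves $H$ and the pairing, and takes any dimer to any other. The interdimer exchange per spin is

$$\kappa=\tfrac12\sum_{y\ne x}\sum_{\sigma\sigma'}|J_{xy}^{\sigma\sigma'}|.$$

We denote by $\Delta$ the gap to the first excited state, of any spin. We prove that *in each of the following cases the ground state is a nondegenerate singlet, and the stated bounds hold for every system size.*

**(A)** *If $H$ is invariant under the simultaneous exchange of the two spins of all dimers, as in ladders and bilayers, and $\kappa\le J/2$, then $\Delta\ge J-\tfrac74\kappa\ge J/8$.*

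**(B)** *If $\kappa\le J/3$, then $\Delta\ge J-\tfrac52\kappa\ge J/6$, with no further assumption.*

**(C)** *On the periodic trellis lattice, with the CaV₂O₅ couplings I, II and III of the table below, $\Delta/J$ is at least $0.50$, $0.67$ and $0.42$ respectively. In each case there is a triplet within $1.05J$ of the ground state.*

From now on $J=1$. The basic unit is one dimer, whose state we write as $(q_0,\mathbf q)$, with singlet amplitude $q_0$ and triplet amplitudes $\mathbf q$. In a real form of the bond-operator representation [13],

$$S^k_\sigma=\tfrac i2(\sigma n_k+m_k),\qquad n_k(q_0,\mathbf q)=(-q_k,\,q_0\mathbf e_k),\qquad m_k(q_0,\mathbf q)=(0,\,\mathbf e_k\times\mathbf q).$$

Indeed, $\pm n_k+m_k$ are the quaternion maps $q\mapsto e_kq$ and $q\mapsto-qe_k$. They give two commuting spins ½, with $\mathbf S_+\cdot\mathbf S_-=-\frac34$ on $q_0$ and $\frac14$ on $\mathbf q$. Hence

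$$V_{xy}=-\big(\alpha\,\mathbf n_x\!\cdot\mathbf n_y+\beta\,\mathbf n_x\!\cdot\mathbf m_y+\beta'\,\mathbf m_x\!\cdot\mathbf n_y+\gamma\,\mathbf m_x\!\cdot\mathbf m_y\big),\tag{2}$$

$$(\alpha,\beta,\beta',\gamma)=\tfrac14\sum_{\sigma\sigma'}(\sigma\sigma',\sigma,\sigma',1)\,J^{\sigma\sigma'}_{xy}.$$

Put $b=\max(|\beta|,|\beta'|)$. Each of $|\alpha|$, $b$, $|\gamma|$ is at most $j_{xy}=\frac14\sum_{\sigma\sigma'}|J_{xy}^{\sigma\sigma'}|$, and $\sum_yj_{xy}=\kappa/2$.

Since $H$ is now real and symmetric, real states suffice. A state is a sum $X=\sum_MX_M$, where $M$ is the set of dimers in the triplet state and $X_M$ is a tensor with one vector index for each $x\in M$. We multiply states by the rule

$$(XY)_M=\sum_{M'\subseteq M}X_{M'}\otimes Y_{M\setminus M'}.$$

This product is commutative and associative, and its unit $1$ is the all-singlet state. The operator $H_0$ multiplies $X_M$ by $|M|$, so it obeys the Leibniz rule.

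Let $|X_M|$ be the largest absolute value obtained by contracting every index with a unit vector. Fix $\lambda>1$, put $\mu=1/\lambda$, and define

$$\|X\|=\sum_M\lambda^{|M|}|X_M|,\qquad\text{so that}\qquad\|XY\|\le\|X\|\,\|Y\|.$$

Reversing a dimer acts, up to an overall sign, as $\mathbf q\to-\mathbf q$. Lattice symmetries and spin rotations therefore preserve both the product and the norm. If $X$ is invariant under them, equivalence of the dimers gives, for every $x$,

$$g(X):=\sum_{M\ni x}\lambda^{|M|}|X_M|=\frac1N\|H_0X\|.\tag{3}$$

We seek an eigenstate $e^F$ with $F_\emptyset=0$; the exponential is a finite sum. The Schrödinger equation becomes

$$H_0F+\sum_{\{x,y\}}U_{xy}(F)=E\cdot1,\qquad U_{xy}(F)=e^{-F}\,(V_{xy}e^F).\tag{4}$$

For a given pair, let $A$, $B$ and $C$ be the parts of $F$ whose sets contain $x$ but not $y$, $y$ but not $x$, and both. The rest of $F$ commutes with $V_{xy}$ and cancels. With $W=C+AB$,

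$$e^{A+B+C}=1+A+B+W,\qquad e^{-A-B-C}=1-A-B-C+AB.$$

We need a few linear operations on the indices at $x$ and $y$, all other indices being spectators.

- $I$ is the unit matrix on $(x,y)$.
- $A^y$ is $A$ with its index moved from $x$ to $y$, and $B^x$ is defined likewise.
- $[A]$ replaces a vector $\mathbf p$ at $x$ by $\sum_k(\mathbf e_k\times\mathbf p)\otimes\mathbf e_k$. Similarly $[B]$ replaces $\mathbf q$ at $y$ by $\sum_k\mathbf e_k\otimes(\mathbf e_k\times\mathbf q)$.
- For $W=\mathbf p\otimes\mathbf q$ we set $\tau=\operatorname{tr}W=\mathbf p\cdot\mathbf q$ and $\Gamma W=\tau I-\mathbf q\otimes\mathbf p$. The vector $\omega(W)=\mathbf p\times\mathbf q$, placed at $x$ or at $y$, is written $\omega^x$ or $\omega^y$.

Equation (2) gives

$$-V_{xy}e^{A+B+C}=\alpha(I-A^y-B^x+\tau)+\beta([B]-\omega^y)+\beta'([A]+\omega^x)+\gamma\,\Gamma W.$$

Products that occupy a dimer twice vanish, so that exactly

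$$\begin{aligned}-U_{xy}={}&\alpha\big\{I-A^y-B^x+AA^y+BB^x+\tau(1-A-B-C+AB)\big\}\\&+\beta\big\{[B]-(1-A)\omega^y\big\}+\beta'\big\{[A]+(1-B)\omega^x\big\}+\gamma\,\Gamma W.\end{aligned}\tag{5}$$

Clearly $\|I\|=\lambda^2$, $\|A^y\|=\|A\|$ and $\|[A]\|\le\lambda\|A\|$. Moreover

$$\begin{aligned}\|\operatorname{tr}C\|&\le3\mu^2\|C\|,&\|\omega(C)\|&\le2\mu\|C\|,&\|\Gamma C\|&\le2\|C\|,\\ \|\operatorname{tr}AB\|&\le\mu^2\|A\|\|B\|,&\|\omega(AB)\|&\le\mu\|A\|\|B\|,&\|\Gamma(AB)\|&\le\|A\|\|B\|.\end{aligned}\tag{6}$$

To see this, contract the spectator indices with unit vectors. A term $C_M$ becomes a $3\times3$ matrix $h$ of operator norm at most $|C_M|$. Its trace contains three matrix elements, and any component of $\omega(h)$ contains two. For unit vectors $\mathbf u,\mathbf v$,

$$\mathbf u\cdot(\Gamma h)\mathbf v=\sum_k(\mathbf e_k\times\mathbf u)\cdot h(\mathbf e_k\times\mathbf v),\qquad\sum_k|\mathbf e_k\times\mathbf u|^2=2,$$

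and the Cauchy–Schwarz inequality completes the first line of (6). A term of $AB$ becomes $\mathbf p\otimes\mathbf q$. The three quantities are then $\mathbf p\cdot\mathbf q$, $\mathbf p\times\mathbf q$ and $(\mathbf u\times\mathbf p)\cdot(\mathbf v\times\mathbf q)$, each bounded by $|\mathbf p||\mathbf q|$. Every index removed contributes a factor $\mu$.

We now solve (4). Multiply all $V_{xy}$ by $z$ and expand $F$ in powers of $z$. Each order is determined by the lower ones and is invariant under the symmetries. The norm of a series, and likewise its $g$, will mean the sum over its coefficients; (3) and (6) remain valid.

Write $F=F^*+R$ with $F^*=\sum_{\{x,y\}}\varphi_{xy}I_{xy}$. We use one of two choices:

$$\begin{aligned}&\text{plain:}&&\varphi=0,&&c^*=0,&&p_0=\lambda^2|\alpha|;\\&\text{subtracted:}&&\varphi=\frac{z\alpha}{2-2z\gamma},&&c^*=\frac{\lambda^2|\alpha|}{2-2|\gamma|},&&p_0=0.\end{aligned}$$

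The second requires $|\gamma|<1$. In both, $c^*=\|\varphi I\|$. Put $a^*_{xy}=\sum_{y'\ne x,y}c^*_{xy'}$, which equals $a^*_{yx}$ by equivalence.

Suppose that $g(R)\le\rho$, and let $s\in[0,\rho]$ be the norm of the part of $R$ containing both $x$ and $y$. Then $\|A\|,\|B\|\le a$ and $\|C\|\le c$, where

$$a=a^*+\rho-s,\qquad c=c^*+s.$$

We abbreviate $Q=(1+a)^2+c$ and $t=\mu^2(3c+a^2)$, so that $\|\tau\|\le t$.

By (4), $H_0R$ is the nonconstant part of $\sum(-zU_{xy}-2\varphi I)$. We insert (5) and use $\Gamma I=2I$ and $\omega(I)=0$. The explicit terms proportional to $I$ add up to $(z\alpha+2z\gamma\varphi-2\varphi)I$, whose norm is $p_0$. The term $z\alpha\operatorname{tr}(\varphi I)$ is a constant and drops out. By (6), the contribution of one pair has norm at most

$$\begin{aligned}P(s)={}&p_0+|\alpha|\big[2a+2a^2+\mu^2(3s+a^2)+t(Q-1)\big]\\&+2b\big[\lambda a+\mu(1+a)(2s+a^2)\big]+|\gamma|(2s+a^2).\end{aligned}\tag{7}$$

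Our first condition is

$$\tfrac12\sum_y\ \max_{0\le s\le\rho}P_{xy}(s)\le\rho.\tag{8}$$

If $R$ truncated at order $n$ has $g\le\rho$, then (3), (7) and (8) give the same bound for its truncation at order $n+1$. The induction starts from $R=0$. Thus *under (8) the series for $F$ and $E$ converge absolutely at $z=1$, and $e^F$ is an eigenstate with $g(R)\le\rho$.*

It remains to show that this eigenstate is the ground state and is isolated. Write any linearly independent eigenstate as $e^F(\mathrm{const}+Y)$, with $Y_\emptyset=0$, $Y\neq0$ and energy $E+\delta$. Differentiating the identity $e^{-F}He^F=H_0F+\sum U_{xy}(F)$ in the direction $Y$ gives

$$(|M|-\delta)\,Y_M=-\sum_{\{x,y\}}(U'_{xy}Y)_M,\qquad M\ne\emptyset,\tag{9}$$

where $U'_{xy}$ is the derivative of the polynomial (5) at $F$.

The term $U'_{xy}Y_M$ vanishes if $M$ contains neither $x$ nor $y$. If $M$ contains exactly one of them, $Y_M$ is a variation of $A$ or $B$, and the norm of this term is at most $u_{xy}\|Y_M\|$. If $M$ contains both, $Y_M$ is a variation of $C$, and the norm is at most $2v_{xy}\|Y_M\|$. Applying (6) term by term, we find

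$$\begin{aligned}u&=|\alpha|\big[1+2a+\mu^2aQ+t(1+a)\big]+b\big[\lambda+\mu(2a+3a^2+2c)\big]+|\gamma|a,\\ 2v&=|\alpha|(3\mu^2Q+t)+4b\mu(1+a)+2|\gamma|.\end{aligned}\tag{10}$$

Both expressions are largest at $s=0$, where we evaluate them from now on. Indeed, for $\mu\le1$,

$$\partial_cu=|\alpha|\mu^2(3+4a)+2b\mu\le|\alpha|\big[2+\mu^2(1+4a)\big]+2b\mu\le\partial_au,$$

and $\partial_cv=3|\alpha|\mu^2\le\partial_av$.

We take norms in (9) and sum over $M$, as in Gershgorin's theorem. At least one nonempty $M$ must then satisfy

$$\delta\ge|M|-\sum_{x\in M}\Big(\sum_{y\notin M}u_{xy}+\sum_{y\in M\setminus\{x\}}v_{xy}\Big)\ge|M|(1-r),\qquad r=\sum_y\max(u_{xy},v_{xy}).\tag{11}$$

No sign of $\delta$ was assumed. Therefore *if (8) holds and $r<1$, then $e^F$ is the unique ground state and $\Delta\ge1-r$.* Being unique, it is a singlet.

In all our applications $P(s)$ is convex, so only $s=0$ and $s=\rho$ need be checked in (8). The second derivatives of the expressions multiplying $|\alpha|$, $b$ and $|\gamma|$ in (7) are

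$$4+\mu^2(12a^2-4a-4+8c)\ge4-\tfrac{13}3\mu^2,\qquad\mu(12a-4)\ge-4\mu,\qquad2.$$

Convexity follows when $b=0$ and $\mu^2\le12/13$. It also follows when $|\alpha|=b=|\gamma|$ and $\mu\le4/5$.

The simplest case is (A), in which the symmetry gives $b=0$. We take the plain choice with $\lambda^2=3/2$ and $\rho=1/2$, and replace $|\alpha|$ and $|\gamma|$ by their upper bound $j$. Then

$$P(0)=\tfrac{29}8j,\qquad P(\rho)=4j,\qquad u=\tfrac72j,\qquad v=\tfrac{10}3j.$$

Condition (8) reads $\kappa\le1/2$, and $r\le7\kappa/4$. This proves (A). For the square bilayer with in-plane exchange $J_\parallel$ and crossed exchange $J_\times$, it gives a gap for $|J_\parallel|+|J_\times|\le J/8$. This extends the range of Ref. [11] and allows frustration and either sign.

Next we drop the extra symmetry. We keep the plain choice, take $\lambda=4/3$ and $\rho=0.385$, and replace $|\alpha|$, $b$ and $|\gamma|$ by $j$. Then

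$$P(0)\le4.49j,\qquad P(\rho)\le4.61j,\qquad u\le4.94j,\qquad v\le4.74j.$$

For $\kappa\le1/3$ the left side of (8) is at most $4.61/12<0.385$. Also $r\le5\kappa/2$, which proves (B).

These thresholds are within factors of two and three of the best possible ones. Let every pair of dimers have $J^{++}=J^{--}=-\kappa/(N-1)$ and $J^{+-}=J^{-+}=0$, with $\kappa>1$. In terms of $\mathbf T_\sigma=\sum_x\mathbf S_{x\sigma}$,

$$H=H_0-\frac{\kappa}{2(N-1)}\big(\mathbf T_+^2+\mathbf T_-^2-\tfrac32N\big).$$

Put each dimer in the singlet–triplet mixture $\cos\vartheta\,|s\rangle+\sin\vartheta\,|t_0\rangle$. The energy is $N\sin^2\vartheta\,(1-\kappa\cos^2\vartheta)$, which is negative and extensive for small $\vartheta$.

If the ground state is unique, it is a singlet, so $\langle\mathbf T_+^2\rangle=\langle\mathbf T_-^2\rangle=3\langle(T_+^z)^2\rangle$. Since $H_0\ge0$, these quantities are of order $N^2$. But $T_+^z$ commutes with $H-H_0$, so $\langle[T_+^z,[H,T_+^z]]\rangle=O(N)$. Acting on the ground state with $T_+^z$, as in Ref. [14], then gives $\Delta=O(1/N)$. Hence no uniform gap can be guaranteed for any $\kappa>J$.

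We come last to CaV₂O₅, which needs more care. Its ladders have rung exchange $J$, leg exchange $J_\parallel$ and diagonal exchange $J_d$, and they are joined by zigzag bonds $J'$. We take a periodic lattice with an even number of ladders, at least four, each having at least four rungs. Each rung belongs to two kinds of pairs:

- two ladder pairs $(l)$, with $\alpha=(J_\parallel-J_d)/2$, $\gamma=(J_\parallel+J_d)/2$ and $b=0$;
- four zigzag pairs $(z)$, with $|\alpha|=b=|\gamma|=j_z=|J'|/4$.

Set I of the table is the LDA+U result [4]. Sets II and III are the two susceptibility fits of Ref. [6]. They have $\kappa/J\approx0.56$, $1/3$ and $0.48$, so (B) covers only set II.

We therefore use the subtracted choice, with $\lambda=5/4$, $a_l^*=c_l^*+4c_z^*$ and $a_z^*=2c_l^*+3c_z^*$. The input parameters in the table are rounded upward, as are the values of $P$, $u$, $v$ and $w$ obtained from them. The $D_m$ are rounded downward. The quantities $w$ and $D_m$ are defined below.

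| | I | II | III |
|---|---|---|---|
| $J,\ J_\parallel,\ J_d,\ J'$ (K) | 608, 122, 20, −28 | 672, 67, 0, 45 | 665, 135, 0, −25 |
| $\lvert\alpha_l\rvert,\ \lvert\gamma_l\rvert$ | 0.084, 0.117 | 0.050, 0.050 | 0.102, 0.102 |
| $j_z$ | 0.0116 | 0.0168 | 0.0094 |
| $c_l^*,\ c_z^*$ | 0.0744, 0.0092 | 0.0412, 0.0134 | 0.0888, 0.0075 |
| $\rho$ | 0.16 | 0.07 | 0.19 |
| $P_l(0),\ P_l(\rho)$ | 0.0815, 0.1042 | 0.0234, 0.0283 | 0.1174, 0.1349 |
| $P_z(0),\ P_z(\rho)$ | 0.0260, 0.0277 | 0.0184, 0.0205 | 0.0259, 0.0269 |
| $u_l,\ v_l$ | 0.2063, 0.2613 | 0.0878, 0.1196 | 0.2638, 0.2903 |
| $u_z,\ v_z$ | 0.0533, 0.0570 | 0.0586, 0.0725 | 0.0476, 0.0484 |
| $w$ | 0.3223 | 0.2107 | 0.3854 |
| $D_1,\ D_2$ | 0.50, 0.63 | 0.67, 1.11 | 0.42, 0.51 |
| $D_3,\ D_4$ | 0.63, 0.99 | 1.44, 1.88 | 0.43, 0.90 |

Condition (8) is $P_l+2P_z\le\rho$, and it holds in each column. Also $r=2v_l+4v_z<0.78$. Uniqueness, convergence and the existence of a gap are thus proved.

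To obtain the constants in (C), we give the sets with $|M|=1$ a weight $\theta=7/4$ when summing (9). We must then identify the terms of $U'_{xy}Y_M$ that contain exactly one triplet. Rotation invariance excludes one-dimer terms from $F$, so every term of $A$, $B$ and $C$ has at least two triplets. Inspection of (5) leaves three possibilities.

- For $|M|=1$, say $M=\{x\}$, they are $Y^y$, a part of $\operatorname{tr}(YB)$, and $Y$ times the constant part of $\tau$. Their combined norm is at most $|\alpha|[1+\mu^2(a+3c)]\,\|Y_M\|$. The sum over $y$ is at most $w\|Y_M\|$, where $w=\sum_y|\alpha|\,[1+\mu^2(a^*+3c^*+3\rho)]$.
- For $M=\{x,y\}$ they are the two terms $\omega(Y_M)$, of combined norm at most $4\mu b\|Y_M\|$.
- For $|M|=3$ with $x,y\in M$, the only one is $\operatorname{tr}Y_M$, which contributes at most $3\mu^2|\alpha|\,\|Y_M\|$.

Put $r_0=2u_l+4u_z$. For each kind of pair put $d=2(v-u)$ and $f=d+3(\theta-1)\mu^2|\alpha|$. Three rungs form three pairs, of which at most two are ladder pairs, and $f_l\ge f_z\ge0$ in every column. The weighted form of (11) therefore gives $\Delta\ge\min_mD_m$, where

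$$\begin{aligned}D_1&=1-\big[r_0+(\theta-1)w\big]/\theta,\\ D_2&=2(1-r_0)-\max\big\{d_l,\ d_z+4(\theta-1)\mu j_z\big\},\\ D_3&=3(1-r_0)-2f_l-f_z,\\ D_4&=4(1-r).\end{aligned}\tag{12}$$

Here $D_4$ covers all $|M|\ge4$. The tabulated values are the lower bounds in (C).

For the upper bound we act on the ground state with the unitary operator $2S_i^z$ of a single spin $i$. The result is a triplet with mean excitation energy $-\frac43\sum_{i'}J_{ii'}\langle\mathbf S_i\cdot\mathbf S_{i'}\rangle$, where the sum includes the rung partner. Averaging over the $2N$ spins shows that some triplet lies at most $1-\frac43E/N$ above the ground state.

By (4) and (5), $E=-\sum_{\{x,y\}}\alpha\operatorname{tr}F_{\{x,y\}}$. Since $g(R)\le\rho$,

$$\frac{|E|}N\le\tfrac32\mu^2\big(2|\alpha_l|c_l^*+4j_zc_z^*+\rho\max(|\alpha_l|,j_z)\big)<0.037$$

in all three columns. This completes the proof of (C). Only upper bounds on $|\alpha_l|$, $|\gamma_l|$ and $j_z$ were used, so each column also covers all smaller values, with any signs. By the clustering theorem [15], the uniform gap implies exponentially decaying spin correlations and excludes magnetic order.

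In summary, frustration cannot close the gap of a lattice of equivalent dimers if the interdimer exchange per spin is at most $J/3$, or $J/2$ for ladders and bilayers. For CaV₂O₅, the gapped dimer state proposed in Ref. [1] is the ground state of the full frustrated layer with the couplings of Refs. [4,6]. With the LDA+U values the gap lies between 304 K and 639 K. To our knowledge this is the first proof of a gap for this model at realistic couplings.

The exchange constants themselves are an input here, and our lower bounds lie below the uncontrolled first-order estimates, $\Delta\approx0.8$–$0.9J$. We have not covered the larger zigzag couplings, up to about 150 K, that NMR relaxation alone would allow [16]. Nor do the results apply to MgV₂O₅ and CaV₄O₉, where no single dimer bond dominates [4].

---

[1] S. Marini and D. I. Khomskii, arXiv:cond-mat/9703130.

[2] H. Iwase, M. Isobe, Y. Ueda and H. Yasuoka, J. Phys. Soc. Jpn. **65**, 2397 (1996).

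[3] W. E. Pickett, Phys. Rev. Lett. **79**, 1746 (1997).

[4] M. A. Korotin, I. S. Elfimov, V. I. Anisimov, M. Troyer and D. I. Khomskii, Phys. Rev. Lett. **83**, 1387 (1999). We take their $J_1,J_2,J_3,J_4$ as $J',J,J_\parallel,J_d$.

[5] T. Ohama, M. Isobe and Y. Ueda, J. Phys. Soc. Jpn. **69**, 1574 (2000).

[6] S. Miyahara, M. Troyer, D. C. Johnston and K. Ueda, J. Phys. Soc. Jpn. **67**, 3918 (1998).

[7] J. R. Kirkwood and L. E. Thomas, Commun. Math. Phys. **88**, 569 (1983). The ansatz is closely related to the coupled cluster method of F. Coester, Nucl. Phys. **7**, 421 (1958).

[8] N. Datta and T. Kennedy, J. Stat. Phys. **108**, 373 (2002).

[9] D. A. Yarotsky, J. Math. Phys. **45**, 2134 (2004).

[10] S. Bravyi, D. DiVincenzo and D. Loss, Commun. Math. Phys. **284**, 481 (2008).

[11] T. Grover, arXiv:2611.07400.

[12] OpenAI, *The periodic spin-one Haldane gap*, preprint (2026). For further chains and ladders see S. Lu, arXiv:2611.11049.

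[13] S. Sachdev and R. N. Bhatt, Phys. Rev. B **41**, 9323 (1990).

[14] P. Horsch and W. von der Linden, Z. Phys. B **72**, 181 (1988).

[15] M. B. Hastings and T. Koma, Commun. Math. Phys. **265**, 781 (2006); B. Nachtergaele and R. Sims, *ibid.* **265**, 119 (2006).

[16] T. Ohama, M. Isobe and Y. Ueda, arXiv:cond-mat/0012454.
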